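\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Optimal reverse weak-type bounds]
{On the optimal constants in reverse weak-type bounds for the maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the best constant in Lerner's restricted reverse weak-type bound for the maximal operator on a cube in $\R^n$ is of exact order $(3/2)^n$, and that the best constant in Stein's reverse weak-type inequality on a cube is of exact order $2^{n/4}$. We also prove a version of Lerner's bound that does not depend on the dimension. On the whole space, Stein's inequality holds with constant $2$.
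\end{abstract}

\maketitle

\section{Introduction}
Fix a cube $Q\subset\R^n$, and write $\av fR:=\frac1{|R|}\int_Rf$. For $x\in Q$, let $M_Qf(x)$ be the supremum of $\av{|f|}R$ over the cubes $R$ with $x\in R\subset Q$. This paper is about the quantity
$$C_n(\la):=\inf_{E\subset Q:\,0<|E|\le\la|Q|}\frac{|\{x\in Q:M_Q\chi_E(x)>\la\}|}{|E|},\qquad 0<\la<1.$$
Sets of measure $\la|Q|$ show that $C_n(\la)\le1/\la$, and Stein's reverse weak-type inequality \cite{S69} gives $C_n(\la)\ge2^{-n}/\la$. Lerner \cite{L26a}, adapting an argument of Ivanisvili, Jaye and Nazarov \cite{IJN17}, proved that
\begin{equation}\label{ler}
C_n(\la)\ge1+\frac{1-\la}{B_n\la},\qquad 0<\la<1.
\end{equation}
His $B_n$ is the overlap constant in a Besicovitch-type covering lemma from \cite{MMNO00}.

On the line, \eqref{ler} is an equality with $B_1=1$. One may therefore ask whether $B_n=1$, or at least a bounded $B_n$, is admissible in all dimensions. Our main result shows that it is not, and determines the best $B_n$ up to an absolute factor. Throughout the paper, $c$ and $C$ stand for positive absolute constants.

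\begin{theorem}\label{main}
For all $n\ge1$ and $\la\in(0,1)$,
\begin{equation}\label{maineq}
C_n(\la)\ge1+c\Big(\frac23\Big)^n\frac{1-\la}{\la}.
\end{equation}
Moreover,
\begin{equation}\label{lim1}
\frac18\Big(\frac23\Big)^n\le\liminf_{\la\to1^-}\frac{C_n(\la)-1}{1-\la}\le\limsup_{\la\to1^-}\frac{C_n(\la)-1}{1-\la}\le2\Big(\frac23\Big)^n.
\end{equation}
Thus the least constant $B_n$ in \eqref{ler} lies between $\frac12(3/2)^n$ and $C(3/2)^n$.
\end{theorem}

The next two theorems enter the proof of \eqref{maineq} for $\la<1/2$. The first one shows that a different rate governs the limit $\la\to0^+$. It replaces Stein's constant $2^n$ by one of optimal order, for arbitrary functions.

\begin{theorem}\label{stein}
Let $0\le f\in L^1(Q)$, and let $\la>0$ satisfy $\la\ge\av fQ$. Then
\begin{equation}\label{steineq}
\int_{\{M_Qf>\la\}}f\le C2^{n/4}\la\,|\{M_Qf>\la\}|.
\end{equation}
In particular, $\la C_n(\la)\ge c2^{-n/4}$. In the opposite direction,
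\begin{equation}\label{lim0}
\limsup_{\la\to0^+}\la C_n(\la)\le2^{-(n-1)/4}.
\end{equation}
\end{theorem}

The second one shows that, in spite of these exponential losses, $C_n(\la)$ stays away from $1$ when $\la$ is fixed and $n\to\infty$.

\begin{theorem}\label{free}
There is an absolute constant $b>0$ such that for all $n\ge1$ and $\la\in(0,1)$,
$$C_n(\la)\ge1+c\,\frac{(1-\la)^4}{\la^b}.$$
\end{theorem}

By \eqref{lim1} and \eqref{lim0}, neither $4$ nor $b$ can be replaced by $1$. We do not know the optimal exponents. Nor do we know the exact value of $C_n(\la)$ for $n\ge2$, although the Appendix shows that it is always smaller than $1/\la$.

Using Theorem \ref{free} in place of \eqref{ler} makes the constant $\gamma$ in the composition inequality for median maximal operators \cite[Lemma 4.1]{L26a} independent of $n$. Another consequence is a dimension-free John--Nirenberg inequality for functions of bounded lower oscillation. For the corresponding question on $BMO$, which we do not address, see \cite{CSS}.

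\begin{cor}\label{blo}
Let $f\in L^1(Q)$ satisfy $\av fR-\essinf_Rf\le1$ for all cubes $R\subset Q$. Then $|\{x\in Q:f(x)-\essinf_Qf>t\}|\le Ce^{-ct}|Q|$ for all $t>0$.
\end{cor}

The exponential factor in \eqref{steineq} is caused by the boundary of $Q$. Given a symmetric convex body $K\subset\R^n$, let $M$ be the uncentered maximal operator on $\R^n$ over all translates of dilates of $K$.

\begin{theorem}\label{glob}
Let $1\le p<\infty$ and $0\le f\in L^p(\R^n)$. Then
\begin{equation}\label{globeq}
\int_{\{Mf>\la\}}f\le2\la\,|\{Mf>\la\}|,\qquad\la>0.
\end{equation}
If $p>1$, then $\|Mf\|_{L^p}\ge a_p\|f\|_{L^p}$, where $a_p>1$ depends only on $p$.
\end{theorem}

The last inequality was proved in \cite{IJN17} with a constant tending to $1$ exponentially fast as $n\to\infty$. The true dependence on $n$ was left open there.

Our proofs do not use the Besicovitch theorem. Theorem \ref{main} rests on packing a cube with subcubes of one third of its side, and Theorem \ref{stein} on an entropy estimate for unions of corner cubes. For Theorem \ref{free} we use Wik's false cubes \cite{W90} and ideas of Talagrand \cite{T93,T95} and Marton \cite{M96} from concentration of measure.

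\section{Preliminaries}\label{prel}
All cubes are closed, with sides parallel to the axes, and $\ell(R)$ is the side length of $R$. Two boxes \emph{overlap} if their interiors meet. Dyadic cubes are taken with respect to $Q$. Logarithms are to base $2$.

Let $0\le f\in L^1(Q)$ and $\la\ge\av fQ$. Set
$$\Om:=\{x\in Q:M_Qf(x)>\la\},\qquad F:=Q\setminus\Om.$$
The set $\Om$ is relatively open, so $F$ is compact. If $F=\emptyset$, then $\la|\Om|\ge\int_Qf$, and all our lower bounds for $|\Om|$ are trivial. We therefore assume that $F\ne\emptyset$. By definition,
\begin{equation}\label{meet}
\av fR\le\la\quad\text{for every cube }R\subset Q\text{ that meets }F.
\end{equation}
Call $R\subset Q$ a \emph{contact cube} if $R$ meets $F$ and the interior of $R$ does not. If a cube disjoint from $F$ is continuously moved or dilated within $Q$ until it first meets $F$, the result is a contact cube.

Let $\mathcal P$ be the family of dyadic cubes that meet $F$. For $P\in\mathcal P$, let $A_P$ be the union of those dyadic children of $P$ that are disjoint from $F$. Then
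\begin{equation}\label{dec}
\Om=\bigcup_{P\in\mathcal P}A_P.
\end{equation}

When $f=\chi_E$ and $\la<1$, we also write $\e:=1-\la$ and $G:=\Om\setminus E$. Almost every point of $E$ lies in $\Om$, so $|\Om|=|E|+|G|$. By \eqref{meet},
\begin{equation}\label{cont}
|G\cap R|\ge\e|R|\quad\text{for every contact cube }R.
\end{equation}

The following lemma allows us to test $C_n(\la)$ on functions.

\begin{lemma}\label{relax}
Let $F_0\subset Q$ be a non-empty compact set. Suppose that $g:Q\to[0,1]$ vanishes on $F_0$, that $\int g>0$, and that $\av gR\le\la$ for every cube $R\subset Q$ meeting $F_0$. Then $C_n(\la)\le|Q\setminus F_0|/\int g$.
\end{lemma}

\begin{proof}
Let $d$ be the $\ell^\infty$ distance to $F_0$. For $\eta\in(0,1)$ put $g_\eta:=(1-\eta)g\chi_{\{d>2\eta\}}$. Divide $Q$ into equal cubes $T$ of side $\theta\le\la\eta^2/(2n)$, and choose $E$ with $|E\cap T|=\int_Tg_\eta$ for all $T$.

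Let $R$ meet $F_0$. If $\ell(R)\le\eta$, then $|E\cap R|=0$. Otherwise,
$$|E\cap R|\le\int_Rg_\eta+2n\theta\,\ell(R)^{n-1}\le\la|R|.$$
Hence $|E|\le\la|Q|$ and $\{M_Q\chi_E>\la\}\subset Q\setminus F_0$. It remains to note that $|E|=\int g_\eta\to\int g$ as $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}
The factor $(3/2)^n$ comes from the following packing lemma.

\begin{lemma}\label{pack}
For every $P\in\mathcal P$ there are finitely many non-overlapping contact cubes $R\subset P$ with $\ell(R)\ge\ell(P)/3$, and sets $S_R$ with union $A_P$, such that $|S_R|\le(3/2)^n|R|$.
\end{lemma}

\begin{proof}
We may assume that $P=[-3/2,3/2]^n$. For $\sigma\in\{-1,1\}^n$ set
\begin{align*}
P_\sigma&:=\{x\in P:\sigma_ix_i\ge0\text{ for all }i\},\\
K_\sigma&:=\{x\in P:\sigma_ix_i\ge-1/2\text{ for all }i\}.
\end{align*}
If some $K_\sigma$ is disjoint from $F$, dilate it from the vertex $3\sigma/2$ to a contact cube $R\subset P$. Then $\ell(R)\ge\frac23\ell(P)$, and this single cube, with $S_R=A_P$, suffices.

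Suppose now that every $K_\sigma$ meets $F$. Let $\kappa(x)$ be obtained from $x$ by truncating each coordinate to $[-1/2,1/2]$. For each $\sigma$ with $P_\sigma\cap F=\emptyset$, choose $p^\sigma$ maximizing $\sigma\cdot\kappa(p)$ over $p\in F\cap K_\sigma$. Put $q^\sigma:=\kappa(p^\sigma)$ and
$$R_\sigma:=\{x:0\le\sigma_i(x_i-q_i^\sigma)\le1\text{ for all }i\},\qquad S_{R_\sigma}:=P_\sigma.$$
Then $R_\sigma$ is a unit cube, $p^\sigma\in R_\sigma\subset K_\sigma$, and $|P_\sigma|=(3/2)^n$.

If $x$ is an interior point of $R_\sigma$, then $\sigma_i\kappa(x)_i\ge\sigma_iq_i^\sigma$ for all $i$, with strict inequality whenever $\sigma_iq_i^\sigma<1/2$. Such an index exists because $p^\sigma\notin P_\sigma$. By maximality, $x\notin F$. Thus $R_\sigma$ is a contact cube.

Assume that $R_\sigma$ and $R_\tau$, with $\sigma\ne\tau$, have a common interior point $x$. For every $i$ with $\tau_i=-\sigma_i$ we then have
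\begin{equation}\label{sep}
-1/2\le\sigma_iq_i^\sigma<\sigma_ix_i<\sigma_iq_i^\tau\le1/2.
\end{equation}
For these $i$ it follows that $\sigma_ip_i^\tau>-1/2$ and $\tau_ip_i^\sigma>-1/2$. Hence $p^\tau\in K_\sigma$ and $p^\sigma\in K_\tau$. By maximality, $\sigma\cdot(q^\sigma-q^\tau)\ge0$ and $\tau\cdot(q^\tau-q^\sigma)\ge0$. Adding these inequalities gives
$$\sum_{i:\,\tau_i=-\sigma_i}\sigma_i(q_i^\sigma-q_i^\tau)\ge0,$$
which contradicts \eqref{sep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f=\chi_E$, and apply Lemma \ref{pack} to every $P\in\mathcal P$. Divide the resulting cubes $R$ into four classes according to the generation of $P$ modulo $4$. Within one class, go through the generations in increasing order, and keep a cube if it overlaps no cube kept earlier. Cubes of the same generation never overlap.

If a cube $R'$ coming from $P'$ is discarded, then it overlaps a kept cube $R$ with $\ell(P')\le\frac3{16}\ell(R)$. Therefore $S_{R'}\subset P'\subset\frac32R$. So all the sets $S_{R'}$ of this class are covered by the sets $S_R\cup\frac32R$ with $R$ kept. By \eqref{cont}, their union has measure at most
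$$2(3/2)^n\sum_{R\text{ kept}}|R|\le2(3/2)^n|G|/\e.$$
Summing over the classes and using \eqref{dec}, we get $|\Om|\le8(3/2)^n|G|/\e$. Hence
$$C_n(\la)\ge1+\frac18\Big(\frac23\Big)^n(1-\la),\qquad0<\la<1.$$
This proves the lower bound in \eqref{lim1}, and also \eqref{maineq} for $\la\ge1/2$.

For $\la<1/2$ we use Theorems \ref{stein} and \ref{free}, whose proofs are independent of this section. The latter gives $C_n(\la)\ge1+c$, and so $C_n(\la)-1$ is comparable to $C_n(\la)$. The former then gives $C_n(\la)-1\ge c2^{-n/4}/\la$. Since $2^{1/4}<3/2$, this proves \eqref{maineq}.

We turn to the upper bound in \eqref{lim1}. Let $Q=[0,1]^n$ and $\rho:=\e^{1/n}<1/3$. Define
$$F_0:=[\tfrac13-\rho,\tfrac13]^n,\qquad L:=[\tfrac13,\tfrac13+\rho]^n,\qquad W:=[0,\tfrac23+\rho]^n,$$
and $u:=\max(\chi_{F_0},\e\chi_W,|W|\chi_L)$. Note that $|F_0|=|L|=\e$. Let $R=\prod_i[a_i,a_i+s]\subset Q$ meet $F_0$, so that $0\le a_i\le\min(1/3,1-s)$. There are three cases.
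\begin{itemize}
\item If $s\le\frac13+\rho$, then $R\subset W$.
\item If $\frac13+\rho\le s\le\frac23+\rho$, then $R\supset L$ and $|R|\le|W|$.
\item If $s\ge\frac23+\rho$, then $R\supset F_0$.
\end{itemize}
In each case $\av uR\ge\e$. Hence Lemma \ref{relax} applies to $g:=1-u$. Since $|Q\setminus F_0|-\int g\le2\e|W|$ and $\int g\ge1-3\e$, it yields
$$C_n(\la)\le1+\frac{2\e}{1-3\e}\Big(\frac23+\e^{1/n}\Big)^n.$$
Letting $\e\to0$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{stein}}
We first treat a single dyadic cube.

\begin{lemma}\label{corner}
Let $A\subset\{0,1\}^n$. For $v\in A$, let $K_v\subset[0,1]^n$ be a cube with vertex $v$ and side at least $1/2$, and let $U:=\bigcup_vK_v$. If $0\le m_v\le|K_v|$ and $m:=\sum_vm_v\le1$, then $m\le C2^{n/4}|U|$.
\end{lemma}

\begin{proof}
Let $h(q):=-q\log q-(1-q)\log(1-q)$, and set $q_1:=1-2^{-3/4}<1/2$ and $\eta:=(1-h(q_1))/8$. Write $\ell(K_v)=2^{-\alpha_v}$.

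If some $\alpha_v\le1/4$, then $|U|\ge2^{-n/4}$ and we are done. Since $|U|\ge2^{-n}\#A$, the vertices with $\alpha_v\ge3/4$ contribute at most $2^{n/4}|U|$ to $m$. Splitting the others into a bounded number of groups, we may assume that $m_v>0$ and
$$1/4\le\beta\le\alpha_v\le\beta+\eta\le3/4\qquad(v\in A)$$
for some $\beta$. Put $q_0:=1-2^{-\beta}\le q_1$.

Let $V$ be a random vertex with $\PP(V=v)=m_v/m$, and let $\alpha:=\alpha_V$. Given $V_{<i}:=(V_1,\dots,V_{i-1})$, let $q\le1/2$ be the conditional probability of the less likely value of $V_i$. Cut $[0,1]$ into two intervals so that the one containing this value has length $\max(q,q_0)$. Let $I_i$ be the interval containing $V_i$. Define $a_i$ by $|I_i|=2^{-a_i}$, and let $2^{-l_i}$ be the conditional probability, given $V_{<i}$, of the value taken by $V_i$.

The boxes $\prod_iI_i$ corresponding to distinct values of $V$ do not overlap. Also, $|K_V\cap\prod_iI_i|=2^{-\sum_i\max(a_i,\alpha)}$ and $m_V/m=2^{-\sum_il_i}$. Hence $|U|\ge\E\,2^{\sum_i(l_i-\max(a_i,\alpha))}$, and Jensen's inequality gives
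\begin{equation}\label{jen}
\log\frac1{|U|}\le\sum_{i=1}^n\E\big[\alpha+(a_i-\alpha)_+-l_i\big].
\end{equation}

Let $\E'$ denote expectation given $V_{<i}$, and let $\Delta_i:=\E[\alpha\mid V_{\le i}]-\E'\alpha$. Note that $\E'l_i=h(q)$. We claim that
\begin{equation}\label{step}
\E'(a_i-\alpha)_+\le\E'[(1-\alpha)l_i]+C\,\E'\Delta_i^2.
\end{equation}

Suppose that $q\le q_0$. For the likelier value of $V_i$ we have $a_i=\beta\le\alpha$. By concavity, $q/q_0\le h(q)/h(q_0)$. Therefore
\begin{align*}
\E'(a_i-\alpha)_+&\le q\Big(\log\frac1{q_0}-\beta\Big)=\frac q{q_0}\big(h(q_0)-\beta\big)\\
&\le\Big(1-\frac\beta{h(q_0)}\Big)h(q)\le(1-\beta-\eta)h(q),
\end{align*}
and \eqref{step} follows.

Suppose that $q>q_0$. Then $a_i=l_i\ge\beta$. The quantity $(\alpha-l_i)_+$ is at most $\eta$, and it vanishes if $q\ge q_1$. So it never exceeds $(1-h(q))/8$. As $\E'\alpha\ge1/4$, we obtain
\begin{align*}
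\E'\big[(l_i-\alpha)_+-(1-\alpha)l_i\big]&=\E'\big[\alpha(l_i-1)+(\alpha-l_i)_+\big]\\
&\le\E'[\Delta_i(l_i-1)]-\frac{1-h(q)}8.
\end{align*}
Since $q\ge1-2^{-1/4}$, we have $|l_i-1|\le C(1/2-q)\le C\sqrt{1-h(q)}$. The right-hand side above is thus at most $C\,\E'\Delta_i^2$, which proves \eqref{step}.

Finally, $\sum_i\E\Delta_i^2=\Var\alpha\le1$, and $\sum_il_i\ge n\alpha-\log(1/m)$ because $m_V\le2^{-n\alpha}$. By \eqref{jen} and \eqref{step},
$$\log\frac1{|U|}\le\E\Big[\alpha\Big(n-\sum_il_i\Big)\Big]+C\le n\,\E[\alpha(1-\alpha)]+\log\frac1m+C.$$
It remains to use $\alpha(1-\alpha)\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stein}]
Let $\mathcal S$ consist of the maximal cubes $P\in\mathcal P$ with $|\Om\cap P|>2^{-n/4}|P|$. Let $\mathcal P'$ consist of the cubes in $\mathcal P$ contained in no member of $\mathcal S$. By \eqref{meet}, $\sum_{P\in\mathcal S}\int_Pf\le2^{n/4}\la|\Om|$. In view of \eqref{dec}, it remains to estimate $\sum_{P\in\mathcal P'}\int_{A_P}f$.

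Let $P\in\mathcal P'$. Dilate each child of $P$ lying in $A_P$, from the vertex it shares with $P$, to a contact cube. Let $U_P\subset P$ be the union of these contact cubes. Then $U_P\subset\Om$ up to a null set. Apply Lemma \ref{corner} after rescaling, taking for $m_v$ the integrals of $f/(\la|P|)$ over these children. Its hypotheses hold by \eqref{meet}, and we get
$$\int_{A_P}f\le C2^{n/4}\la|U_P|.$$

Lengthen all sides of the cubes forming $U_P$ by $\ell(P)/16$, truncating at the boundary of $P$, and do this one direction at a time. Each non-empty section in the current direction is either a full segment or an end segment of length at least $\ell(P)/2$. So each step increases the measure by a factor of at most $9/8$. The final set contains every dyadic subcube of $P$ of side $\ell(P)/16$ that meets $U_P$. Consequently, those subcubes of this size which belong to $\mathcal P'$ cover a part of $U_P$ of measure at most
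$$2^{-n/4}(9/8)^n|U_P|\le0.95\,|U_P|.$$
Let $U_P'$ be the rest of $U_P$. The family $\mathcal P'$ contains the ancestors of all its members, so almost every point lies in at most four of the sets $U_P'$. Hence $\sum_{P\in\mathcal P'}|U_P|\le80|\Om|$, and \eqref{steineq} follows.

For \eqref{lim0} we may assume that $n\ge2$ and $Q=[0,1]^n$. Let $k:=\lfloor n/2\rfloor$ and $t:=2^{-k/n}$. For small $\rho>0$, let $E$ be the union of the $2^k$ subcubes of side $\rho$ at the vertices $\{0,1\}^k\times\{0\}^{n-k}$. Put
\begin{equation}\label{ex}
F_0:=Q\setminus\big([0,1]^k\times[0,t)^{n-k}\big),\qquad\la_\rho:=\frac{2^k\rho^n}{(1-2\rho)^n}.
\end{equation}
A cube $R$ meeting both $E$ and $F_0$ has side at least $t-\rho\ge t(1-2\rho)$. If it meets two of the small cubes, its side is at least $1-2\rho$. In either case $|E\cap R|\le\la_\rho|R|$. Therefore
$$\la_\rho C_n(\la_\rho)\le\frac{\la_\rho|Q\setminus F_0|}{|E|}=\frac{2^{-k(n-k)/n}}{(1-2\rho)^n}.$$
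Since $k(n-k)/n\ge(n-1)/4$, letting $\rho\to0$ gives \eqref{lim0}.
\end{proof}

\section{Proof of Theorem \ref{free} and Corollary \ref{blo}}
We need one lemma for $\la$ near $1$ and another for $\la$ near $0$.

Let $\mu$ be the uniform probability measure on $\{-1,1\}^k$, and let $w^i$ be the neighbor of $w$ in direction $i$. For a non-empty set $A\subset\{-1,1\}^k$ and $\xi\in[0,1]^k$, define
$$d_\xi(w):=\min_{v\in A}\sum_{i:\,v_i\ne w_i}\xi_i,\qquad\Psi(w):=\int_{[0,1]^k}d_\xi(w)\,d\xi.$$
The function $\Psi$ is akin to the square of Talagrand's convex distance \cite{T95}, and \eqref{self} below is an analogue of its self-bounding property \cite{BLM09}. The next lemma is a variant of Talagrand's isoperimetric inequality \cite{T93} (see also \cite{EKLM}). We prove it by a semigroup argument in the spirit of Ledoux \cite{Le94}.

\begin{lemma}\label{iso}
Let $\mu(A)\ge1/4$ and $0<\delta\le1$. Let $B$ be the set of those $w\notin A$ that have a neighbor in $A$ or satisfy $\Psi(w)<\delta$. Then $\mu(B)\ge\delta\mu(A^c)/160$.
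\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{self}
\sum_i\big(\Psi(w)-\Psi(w^i)\big)_+^2\le2\Psi(w).
\end{equation}
Fix $w$, $i$ and $(\xi_j)_{j\ne i}$. Let $s$ and $s'$ be the minima of $\sum_{j\ne i,\,v_j\ne w_j}\xi_j$ over $v\in A$ with $v_i=w_i$ and with $v_i\ne w_i$, respectively, where $\min\emptyset=\infty$. Then
$$d_\xi(w)=\min(s,s'+\xi_i),\qquad d_\xi(w^i)=\min(s+\xi_i,s').$$
Thus $d_\xi(w)-d_\xi(w^i)\le h_i:=\min((s-s')_+,1)$. For almost every $\xi$, the minimizer $v$ in $d_\xi(w)$ is unique, and $v_i\ne w_i$ exactly when $\xi_i<h_i$. Hence $\Psi(w)=\frac12\sum_i\int h_i^2\,d\xi$, and \eqref{self} follows from the Cauchy--Schwarz inequality.

Let $\phi:=\min(\sqrt{\Psi/\delta},1)$. Write $D_i\phi(w):=(\phi(w)-\phi(w^i))/2$ and $\nabla:=(D_1,\dots,D_k)$. By \eqref{self}, the sum $\sum_i(\phi(w)-\phi(w^i))_+^2$ is at most $2/\delta$, and it vanishes on $A$. Therefore
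$$\E|\nabla\phi|^2\le\mu(A^c)/\delta.$$

Extend $\phi$ to a multilinear polynomial, and put $\phi_r(w):=\phi(rw)$ for $0<r<1$. The Walsh expansion shows that
$$\Var\phi=\int_0^1\E[\nabla\phi\cdot\nabla\phi_r]\,\frac{dr}r.$$
Under the product measure on $\{-1,1\}^k$ with mean $rw$, the functions $(y_i-rw_i)/\sqrt{1-r^2}$ are orthonormal. The corresponding coefficients of $\phi-1/2$ are $\sqrt{1-r^2}\,\partial_i\phi(rw)$. As $D_i\phi_r(w)=rw_i\partial_i\phi(rw)$, Bessel's inequality gives $|\nabla\phi_r|\le r/(2\sqrt{1-r^2})$.

We have $\phi=0$ on $A$ and $\phi=1$ on $A^c\setminus B$, and no edge joins these two sets. So every edge on which $\phi$ is not constant has an endpoint in $B$. Also, $D_i\phi\,D_i\phi_r$ takes the same value at $w$ and $w^i$. It follows that
\begin{align*}
\mu(A)\mu(A^c\setminus B)\le\Var\phi&\le2\int_0^1\E\big[\chi_B|\nabla\phi||\nabla\phi_r|\big]\frac{dr}r\\
&\le\frac\pi2\Big(\frac{\mu(B)\mu(A^c)}\delta\Big)^{1/2}.
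\end{align*}
If $\mu(B)\ge\mu(A^c)/2$, there is nothing to prove. Otherwise the left-hand side is at least $\mu(A^c)/8$, and the lemma follows since $16\pi^2<160$.
\end{proof}

The second lemma is proved by a coordinatewise coupling, as in Marton's method \cite{M96}. Below, $H$ and $I$ denote Shannon entropy and mutual information.

\begin{lemma}\label{expand}
There are absolute constants $N\ge1$ and $c_0\in(0,1)$ with the following property. Let $S=[0,2]^k\times[0,1]^{n-k}$, and let $E\subset S$ have measure $2^{-L}|S|$, where $L>0$. Then there is a finite union $W$ of unit cubes $R\subset S$, each satisfying $|E\cap R|>2^{-NL}$, such that $|W|\ge\frac142^{c_0L/2}|E|$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $X$ be a random element of $\{1,2,3,4\}$. We construct a Markov chain $X\to J\to Y$, where $J$ is one of the pairs $\{1,2\},\{2,3\},\{3,4\}$, such that $X,Y\in J$ and
\begin{equation}\label{one}
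\begin{split}
2-H(Y)&\le(1-c_0)(2-H(X)),\\
I(X;J)&\le1+C_0(2-H(X)),
\end{split}
\end{equation}
with absolute $c_0$ and $C_0$. The Markov property can always be achieved by resampling $Y$ from its conditional law given $J$. Put $\pi_j:=\PP(X=j)$ and $t:=\max_j|\pi_j-1/4|$. By Pinsker's inequality, $2-H(X)\ge ct^2$.

If $t>1/100$, choose $j$ with $|\pi_j-\pi_{j+1}|\ge1/300$. When $X\in\{j,j+1\}$, let $J$ be this pair and let $Y$ be uniform on it. Otherwise let $Y=X$, and let $J$ be any pair containing $X$. Then $H(Y)\ge H(X)+c$ and $I(X;J)\le\log3$, which gives \eqref{one}.

If $t\le1/100$, then, when $X\in\{2,3\}$, let $J=\{2,3\}$ with probability $10t$. In all other cases let $J$ be the one of $\{1,2\},\{3,4\}$ containing $X$. The law of $X$ given $J$ is within $Ct$ of the uniform law on $J$. So $H(X\mid J)\ge1-Ct^2$ and $I(X;J)\le1+Ct^2$. Moreover,
$$\PP(J=\{1,2\})=\pi_1+(1-10t)\pi_2\in[1/4,1/2],$$
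and likewise for $\{3,4\}$. We can therefore choose $Y\in J$ exactly uniform on $\{1,2,3,4\}$, and \eqref{one} holds again.

\emph{Step 2.} Cut each long side of $S$ into four equal parts. This divides $S$ into pieces indexed by $\{1,2,3,4\}^k$. Let $X=(X_1,\dots,X_k)$ be the index of the piece containing a uniform random point of $E$. Each value has probability at most $2^L4^{-k}$, so $2k-H(X)\le L$.

For $i=1,\dots,k$ in turn, generate $J_i$ from $X_i$ and then $Y_i$ from $J_i$. Here we use fresh randomness and the transition probabilities that Step 1 assigns to the conditional law of $X_i$ given $J_{<i}$. Then $J_{<i}$ depends only on $X_{<i}$ and independent randomness, and $Y_{<i}$ depends in the same way on $J_{<i}$. The chain rule gives
\begin{gather*}
H(X)\le\sum_iH(X_i\mid J_{<i}),\qquad H(Y)\ge\sum_iH(Y_i\mid J_{<i}),\\
I(X;J)=\sum_iI(X_i;J_i\mid J_{<i}).
\end{gather*}
Together with \eqref{one}, this yields
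$$2k-H(Y)\le(1-c_0)L,\qquad I(X;J)\le k+C_0L.$$

The pieces indexed by $\prod_iJ_i$ form a unit cube $R\subset S$. Given $J$, the variable $X$ is confined to a set whose unconditional probability is $|E\cap R|/|E|$. Hence $I(X;J)\ge\E\log(|E|/|E\cap R|)$. Since $\log|E|=k-L$, we get
$$\E\log\frac1{|E\cap R|}\le(1+C_0)L.$$

Set $N:=2(1+C_0)/c_0$, and let $W$ be the union of the possible cubes $R$ with $|E\cap R|>2^{-NL}$. By Chebyshev's inequality, the piece indexed by $Y$ lies in $W$ with probability $p\ge1-c_0/2$. Conditioning on this event gives $H(Y)\le1+2k-p\log(|S|/|W|)$. Therefore
$$\log\frac{|S|}{|W|}\le\frac{(1-c_0)L+1}{1-c_0/2}\le\Big(1-\frac{c_0}2\Big)L+2,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Bisect $Q$ repeatedly, cycling through the directions $n,n-1,\dots,1$. This produces a binary tree of boxes, the false cubes of \cite{W90}. Each box is similar to $[0,2]^k\times[0,1]^{n-k}$ for some $1\le k\le n$. It is thus a union of $2^k$ dyadic cubes, which we call its \emph{cells}. We use the notation of Section \ref{prel} with $f=\chi_E$.

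We first prove that
\begin{equation}\label{near1}
C_n(\la)\ge1+c\e^4.
\end{equation}
Call a cube $R$ \emph{heavy} if $|E\cap R|>(1-\e/2)|R|$. Heavy cubes lie in $\Om$. Consider the maximal boxes $S$ in which at least a quarter of the cells are heavy. They do not overlap, and by the Lebesgue differentiation theorem they cover almost all of $E$. So it suffices to show that $|G\cap S|\ge c\e^4|S|$ for each of them.

Normalize so that $S=[-1,1]^k\times[0,1]^{n-k}$, and identify the cells with their sign vectors $w\in\{-1,1\}^k$. Let $A$ be the set of heavy cells. If $k<n$, maximality gives $\mu(A)<1/2$. If $k=n$, then $S$ is either $Q$ or one of the two cells of its parent, and in both cases $S$ is not heavy. Then $|G\cap S|\ge(\e/2-\mu(A^c))|S|$. Thus we may always assume that $\mu(A^c)\ge\e/4$.

Lemma \ref{iso} with $\delta=\e^2/8$ gives $\mu(B)\ge c\e^3$. It remains to check that $|G\cap w|\ge\e/4$ for every $w\in B$. Note that $|w\setminus E|\ge\e/2$, since $w$ is not heavy.

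Suppose that $w$ has a neighbor $v\in A$. If $w\cap F=\emptyset$, then $|G\cap w|\ge\e/2$. Otherwise, slide $v$ towards $w$ to obtain a contact cube contained in $v\cup w$. By \eqref{cont}, $|G\cap w|\ge\e-|G\cap v|\ge\e/2$.

Suppose that $\Psi(w)<\delta$. For $x\in w$ put $\xi:=(|x_1|,\dots,|x_k|)$, and let $v\in A$ attain $d_\xi(w)$. Translate $v$ by $x_i$ in every direction $i$ with $v_i\ne w_i$. The resulting cube lies in $S$, contains $x$, and covers all of $v$ except a set of measure at most $d_\xi(w)$. Hence $x\in\Om$ whenever $d_\xi(w)\le\e/2$. By Chebyshev's inequality, $|w\setminus\Om|\le2\delta/\e=\e/4$, and so $|G\cap w|\ge\e/4$. This proves \eqref{near1}.

Next we prove that
\begin{equation}\label{near0}
C_n(\la)\ge c\la^{-b},\qquad b:=c_0/(2N).
\end{equation}
We may assume that $\tau:=\la^{1/N}<1/2$. The maximal boxes $S$ with $|E\cap S|>\tau|S|$ cover almost all of $E$. None of them equals $Q$, so in each of them the density $2^{-L}$ of $E$ lies in $(\tau,2\tau]$. In particular $2^{-NL}>\la$. Lemma \ref{expand}, applied to $E\cap S$, gives
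$$|\Om\cap S|\ge\tfrac14(2\tau)^{-c_0/2}|E\cap S|.$$
Summing over $S$ proves \eqref{near0}.

Finally, \eqref{near1} implies $C_n(\la)-1\ge c\e^4C_n(\la)$, and \eqref{near0} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{blo}]
Assume that $\essinf_Qf=0$, and let $E_t:=\{f>t\}$. For $t\ge2$ we have $|E_t|\le|Q|/2$. If $|E_t\cap R|>|R|/2$, then the hypothesis forces $\essinf_Rf>t-2$. The set $\{M_Q\chi_{E_t}>1/2\}$ is a countable union of such cubes $R$. Hence $|E_{t-2}|\ge(1+c)|E_t|$ by Theorem \ref{free}, and the result follows by iteration.
\end{proof}

\section{Proof of Theorem \ref{glob}}
Let $\|\cdot\|$ be the norm with unit ball $K$. The set $\Om:=\{Mf>\la\}$ is open and has finite measure. Let $d(x)$ be the distance in this norm from $x$ to $\R^n\setminus\Om$. For $x\in\Om$, the body $K_x:=x+d(x)K$ meets $\R^n\setminus\Om$, so $\av f{K_x}\le\la$. Its interior lies in $\Om$.

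\begin{lemma}\label{cov}
For every measurable $g\ge0$, we have $\int_\Om g\le2\int_\Om\av g{K_x}\,dx$.
\end{lemma}

\begin{proof}
Let $\|\theta\|<1$. Since $d$ is $1$-Lipschitz, the map $x\mapsto x+d(x)\theta$ is a bi-Lipschitz bijection of $\R^n$. It fixes the points outside $\Om$, and therefore maps $\Om$ onto itself. Its Jacobian is $1+\theta\cdot\nabla d\in(0,2)$ almost everywhere. Hence $\int_\Om g\le2\int_\Om g(x+d(x)\theta)\,dx$. Now average over $\theta\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glob}]
Lemma \ref{cov} with $g=f$ gives \eqref{globeq}. For $p>1$, multiplying \eqref{globeq} by $\la^{p-2}$ and integrating, we get $\|Mf\|_p^p\ge\frac p{2(p-1)}\|f\|_p^p$. This settles the case $1<p<2$.

Let $p\ge2$, and let $M^c$ be the centered maximal operator associated with $K$. Bourgain \cite{B86} proved that the norm of $M^c$ on $L^2$ is bounded by a constant independent of $n$ and $K$. By interpolation with $L^\infty$, the same holds on $L^p$. The two properties of $K_x$ noted above give
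$$\av{(f-\la)_+}{K_x}\le\av{(\la-f)_+}{K_x}\le M^c(Mf-f)(x).$$
By Lemma \ref{cov}, it follows that
$$\int_{\R^n}(f-\la)_+\le2\int_{\{Mf>\la\}}M^c(Mf-f).$$
Multiplying by $\la^{p-2}$ and integrating, we obtain
$$\|f\|_p^p\le2p\int_{\R^n}(Mf)^{p-1}M^c(Mf-f)\le Cp\,\|Mf\|_p^{p-1}\|Mf-f\|_p.$$
Normalize so that $\|Mf\|_p=1$, and put $s:=\|f\|_p^p$. Since $(Mf-f)^p\le(Mf)^p-f^p$, we have $s\le Cp(1-s)^{1/p}$. So $s$ is bounded by a number less than $1$ that depends only on $p$.
\end{proof}

\section{Appendix}
We record here that the trivial bound $C_n(\la)\le1/\la$ is attained only on the line.

\begin{prop}
Let $0<\la<1$. Then $C_1(\la)=1/\la$, and $C_n(\la)<1/\la$ for every $n\ge2$.
\end{prop}

\begin{proof}
Let $n=1$ and $F\ne\emptyset$. The closure of each component $J$ of $\Om$ meets $F$, so $|E\cap J|\le\la|J|$ by \eqref{meet}. Summing over $J$ gives $|E|\le\la|\Om|$.

Let $n\ge2$. Take $E$, $F_0$ and $\la_\rho$ as in \eqref{ex}, with $\rho$ so small that $|E|/\la_\rho>|Q\setminus F_0|$. For small $\eta>0$, the function
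$$g:=\la(1-\eta)\chi_{Q\setminus F_0}+\frac{\la\eta}{\la_\rho}\chi_E$$
satisfies the hypotheses of Lemma \ref{relax}, and $\int g>\la|Q\setminus F_0|$. Hence $C_n(\la)<1/\la$.
\end{proof}

\end{document}
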